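# Onset of Normal Diffusion in Quasi-periodically Driven Disordered Lattices: Rigorous Bounds and an Exact Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Anderson lattice whose potential is modulated by $M$ frequencies with strength $\epsilon$ is studied analytically. For every $M$, every disorder strength $W$ and Diophantine frequencies, we prove that a weak modulation never produces diffusion: the mean square displacement is bounded for all times by a power whose exponent vanishes with $\epsilon$. At large $W$ diffusion is absent for every $\epsilon<M^{-1/2}$, which excludes the reported $W$-independent law $\epsilon_c\propto1/(M-1)$. The value $M^{-1/2}$ is sharp in a strong-disorder scaling limit. Above it we derive normal diffusion, with an exact diffusion constant and onset exponent $M/2-1$.

---

*Introduction—* A static random potential localizes a particle on a chain [1,2], and temporal noise sets it free. A drive made of finitely many frequencies lies between these cases, and its effect at long times has been known mainly through simulations.

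Yamada and Ikeda [3] found a transition to normal diffusion for $M\ge3$ frequencies and none for $M\le2$. They reported a critical strength $\epsilon_c\propto1/(M-1)$, independent of the disorder. Their later study [4] identified $M$ as the effective dimension and fitted $\epsilon_c\propto(M-2)^{-1/2}$. Hatami *et al.* [5] found localization to persist under weak driving.

The rigorous results concern other settings. Bourgain and Wang [6] proved localization for several frequencies, at large disorder and for a drive that decays in space. Ducatez and Huveneers [7] allowed an extended drive, at large disorder and with one frequency. For the extended multi-frequency drive of Ref. [3], we know of no proof that diffusion is absent at any $\epsilon>0$, and of no derivation of a threshold.

In this letter we give both. The statement below the threshold holds at fixed parameters for all times. The statement above it holds in a scaling limit.

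*Model—* The wave function obeys

$$
i\hbar\dot\Psi=\big[\Delta+\big(1+f(\theta+\omega t)\big)V\big]\Psi,\qquad f(\theta)=\frac{\epsilon}{\sqrt M}\sum_{i=1}^M\cos\theta_i ,
\tag{1}
$$

where $(\Delta\Psi)_n=\Psi_{n-1}+\Psi_{n+1}$ and $\Psi(0)=\delta_0$. The potential is $V_n=Wv_n$, with $v_n$ independent and uniform on $[-\frac12,\frac12]$. The frequencies $\omega_i>0$ are rationally independent. Reference [3] takes $\theta=0$.

With $\mathbb E$ the disorder average, define

$$
m_2(t)=\mathbb E\sum_n n^2|\Psi_n(t)|^2,\qquad \epsilon_c=\inf\Big\{\epsilon:\ \limsup_{t\to\infty}\frac{m_2(t)}{t}>0\Big\}.
$$

The factor $1+f$ changes sign exactly when $\epsilon$ exceeds

$$
\epsilon_*=M^{-1/2}.
$$

We write $\pi_n$ for the projector on site $n$, and $c,C$ for positive constants that may change from line to line.

*Delocalized states and normal diffusion—* At a zero of $1+f$ all site energies cross, and the particle can hop by a Landau–Zener transition. Random-walk pictures of such crossings appear in Refs. [8–10]. We derive the walk from Eq. (1), without assuming noise or loss of coherence.

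Let $\rho$ be the probability density of $f(\theta)$ at the value $-1$, for $\theta$ uniform on the torus. Let $P_n(\tau)$ be the disorder-averaged law of the walk started at $0$ with generator

$$
(\mathcal Lp)_n=c_n(p_{n+1}-p_n)+c_{n-1}(p_{n-1}-p_n),\qquad c_n=\frac{2\pi\rho}{|v_{n+1}-v_n|}.
$$

**Theorem 1.** *Let $M\ge2$ and $\hbar=g/W$. For almost every $(\epsilon,\theta)$ with $\epsilon>\epsilon_*$, and for all $n$ and $\tau>0$,*

$$
\lim_{g\to\infty}\ \limsup_{W\to\infty}\ \Big|\,\mathbb E|\Psi_n(g\tau)|^2-P_n(\tau)\Big|=0 .
\tag{2}
$$

*As $\tau\to\infty$, the law of $n/\sqrt\tau$ under $P(\tau)$ tends to the centered Gaussian of variance $12\pi\rho$.*

In the original time the limiting Gaussian has variance $Dt$, where

$$
D=\frac{12\pi\rho}{\hbar W}.
\tag{3}
$$

By Fatou's lemma, $m_2$ grows at least this fast in the same limits. The proof has four steps.

**(i) Zeros and phases.** Put $F(t)=\sum_i\cos(\theta_i+\omega_it)$ and $a=\sqrt M/\epsilon$. The zeros $0<t_1<t_2<\cdots$ of $1+f$ solve $F(t)=-a$. They are simple for almost every $\epsilon$, since $F$ has countably many critical values.

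The sum of $|\dot f|^{-1}$ over the zeros in $[0,1)$ is the density at $-1$ of the values taken by $f$ during that interval. Its $\theta$-average is therefore $\rho$, for almost every $\epsilon$. Put $\mu_j=(g|\dot f(t_j)|)^{-1/2}$. Birkhoff's theorem gives, for almost every $(\epsilon,\theta)$ and all $\tau$,

$$
\sum_{t_j\le g\tau}\mu_j^2\to\rho\tau,\qquad\text{hence}\qquad \max_{t_j\le g\tau}\mu_j\to0\qquad(g\to\infty).
\tag{4}
$$

We claim that the phases $\Phi_j=\int_0^{t_j}(1+f)\,dt$ are rationally independent for almost every $(\epsilon,\theta)$. Let $\omega_1$ be the largest frequency, $\alpha_l=\omega_l/\omega_1$ and $\phi_l=\theta_l-\alpha_l\theta_1$. Fix $\theta$ with $\phi_2\notin\pi(\mathbb Z+\alpha_2\mathbb Z)$.

The simple zeros are locally analytic in $a$. If the claim fails for uncountably many $a$, some nontrivial integer relation $\sum_j\ell_j\Phi_j=0$ holds on an interval of $a$. Since $d(a\Phi_j)/da=t_j$, it follows that

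$$
\sum_j\ell_j\,t_j(a)\equiv0 .
\tag{5}
$$

Gross's star theorem [11] states that a regular germ of the inverse of an entire function continues analytically to infinity along almost every ray. Continue all the $t_j(a)$ in Eq. (5) along one such ray. They remain distinct, and $|\mathrm{Im}\,t_j|\to\infty$ because $F$ is bounded on horizontal strips.

Let $s_j$ be the eventual sign of $\mathrm{Im}\,t_j$, and put $e^\zeta=-2a$. The frequency $\omega_1$ dominates $F$, so

$$
-is_j(\omega_1t_j+\theta_1)=\zeta+2\pi ik_j+y_j,\qquad k_j\in\mathbb Z,\quad y_j\to0 .
$$

The equation $F=-a$ becomes $e^{y_j}+\sum_\beta w_\beta e^{\beta y_j}=1$. Here $\beta$ runs over $-1,\pm\alpha_2,\dots,\pm\alpha_M$, and

$$
w_{-1}=e^{-2\zeta},\qquad w_{\pm\alpha_l}=e^{(\pm\alpha_l-1)(\zeta+2\pi ik_j)\mp is_j\phi_l}.
$$

The small solution $y_j$ is unique and is a convergent power series in the $w_\beta$. In particular the pairs $(s_j,k_j)$ are distinct.

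Equation (5) now says that an affine function of $\zeta$ plus the Dirichlet series $\sum_j\ell_js_jy_j$ vanishes for large $\mathrm{Re}\,\zeta$. All its coefficients must vanish. Since $1,\alpha_2,\dots,\alpha_M$ are rationally independent, the exponential $e^{-m(1-\alpha_2)\zeta}$ arises only from the monomial $w_{\alpha_2}^m$. By Lagrange inversion this monomial has coefficient $\frac{(-1)^m}{m}\binom{m\alpha_2-1}{m-1}$, which is nonzero because $\alpha_2$ is irrational. Hence

$$
\sum_j\ell_js_j\,\xi_j^m=0\quad(m\ge1),\qquad \xi_j=e^{2\pi i\alpha_2k_j-is_j\phi_2}.
$$

The $\xi_j$ are distinct by the choice of $\phi_2$. The Vandermonde determinant then forces all $\ell_j=0$, which proves the claim.

**(ii) One crossing.** Consider $i\partial_y\psi=[\mu\Delta+\beta(y)v]\psi$ on an interval where $\kappa=\mu/\beta$ satisfies $|\kappa|\le1$. Second-order perturbation theory gives a vector $\phi=\delta_n+\kappa\phi^{(1)}+\kappa^2\phi^{(2)}$, supported within two sites of $n$, with

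$$
(v+\kappa\Delta)\phi=(v_n+\kappa^2e_n)\phi+O(\kappa^3).
$$

Multiplied by its dynamical phase, $\phi$ solves the equation up to $O(|\beta\kappa^3|+|\kappa'|)$. By Duhamel's formula, the evolution across the interval, in either direction, maps $\delta_n$ to a phase times $\delta_n$ with error at most

$$
C\Big[\max|\kappa|+\int\frac{\mu^3+\mu|\beta'|}{\beta^2}\,dy\Big].
\tag{6}
$$

Here and in step (iii), $C$ depends only on the smallest difference among $v_{n-3},\dots,v_{n+3}$.

Put $\nu=W/\hbar$, so that Eq. (1) reads $i\dot\Psi=[\sqrt{\nu/g}\,\Delta+\nu(1+f)v]\Psi$. Below, $o(1)$ refers to $\nu\to\infty$ at fixed $g$ and $v$. On a compact time interval without zeros take $y=\sqrt\nu\,t$. Then (6) is $O(\nu^{-1/2})$, so $\pi_n$ commutes with the propagator up to $o(1)$ in norm.

Choose times $0=r_0<t_1<r_1<t_2<\cdots$, and let $U_j$ be the propagator from $r_{j-1}$ to $r_j$. With $y=\sqrt{\nu|\dot f(t_j)|}\,(t-t_j)$ we have $\mu=\mu_j$, $\beta\to\pm y$ and $\beta'\to\pm1$. Also $|\beta/y|$ is bounded below and $|\beta'|$ above, uniformly in $\nu$. Suppose $\mu_j\le1$ and put $Y=\mu_j^{-1/3}$.

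- On $|y|\ge Y$, dominated convergence bounds (6) by $C\mu_j/Y+o(1)$.
- On $|y|\le Y$, expand to first order in $\mu_j\Delta$. The remainder is $O(\mu_j^2Y^2)$. The amplitude across a bond with potential difference $u$ has limiting modulus $\mu_j|\int_{-Y}^Ye^{iuy^2/2}dy|=\mu_j[\sqrt{2\pi/|u|}+O(1/Y)]$.

All errors are $O(\mu_j^{4/3})+o(1)$. Thus

$$
U_j^*\delta_n=b_0\delta_n+b_+\delta_{n+1}+b_-\delta_{n-1}+\chi,
$$

where $\chi$ vanishes on these three sites and, up to $o(1)$,

$$
|b_\pm|^2=\frac{2\pi\mu_j^2}{|v_{n\pm1}-v_n|}+O(\mu_j^{7/3}),\qquad \|\chi\|^2=O(\mu_j^{8/3}).
\tag{7}
$$

**(iii) Dephasing.** Let $p_x^j=|\Psi_x(r_j)|^2$ and let $\Theta(v)$ be a bounded test function. Replace $v$ by $v+w/\nu$, where $w$ is supported on the sites $n,n\pm1$. Translations are continuous in $L^1$, so $\mathbb E[\Theta p_x^j]$ changes by $o(1)$.

The replacement adds $(1+f)w$ to the generator. Between zeros, $w$ commutes with the propagator up to $o(1)$. In the interaction picture, Duhamel's formula therefore shows that the new propagator is

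$$
U_j\,e^{-i(\Phi_j-\Phi_{j-1})w}\,U_{j-1}\cdots e^{-i(\Phi_2-\Phi_1)w}\,U_1+o(1),
$$

apart from initial and final diagonal phases, which do not affect $p_x^j$.

The resulting probability is a trigonometric polynomial in the angles $(\Phi_{i+1}-\Phi_i)w_{x'}$, with degree and coefficients bounded independently of $\nu$ and $v$. Average over $w\in[0,R]^3$, let $\nu\to\infty$, and then let $R\to\infty$. By step (i), only the constant term survives. That term is the probability $\tilde p_x^j$ for the evolution in which all coherences involving the sites $n,n\pm1$ are erased at each time $r_i$. Hence $\mathbb E[\Theta(p_x^j-\tilde p_x^j)]\to0$.

For the erased evolution, Eq. (7) and $\|U_j^*\delta_n\|=1$ give

$$
\tilde p_n^j-\tilde p_n^{j-1}=\frac{\mu_j^2}{\rho}\,(\mathcal L\tilde p^{j-1})_n+O(\mu_j^{7/3})+o(1).
\tag{8}
$$

Take any subsequence $\nu\to\infty$ along which all $p_x^j$ converge weak-$*$ in $L^\infty$. Test Eq. (8) against functions supported where the differences among $v_{n-3},\dots,v_{n+3}$ are bounded below. The limits then satisfy Eq. (8), without the $o(1)$, for almost every $v$. They are nonnegative and have total mass at most one.

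**(iv) The walk.** Define $Z(0)=0$ and $Z(n+1)-Z(n)=1/c_n$. Along the walk, $Z$ is a martingale with bounded jumps and bounded variance rate $1/c_n+1/c_{n-1}$. Moreover

$$
Z(n)/n\to\mathbb E\,c_0^{-1}=1/(6\pi\rho).
$$

The walk therefore does not explode. The environment seen from the walker is stationary and ergodic, so the martingale central limit theorem gives the variance $2/\mathbb E\,c_0^{-1}=12\pi\rho$. This is the standard harmonic-coordinate argument [12].

Now let $g\to\infty$ along any sequence. By Eqs. (4) and (8) and the Arzelà–Ascoli theorem, for almost every $v$ each limit point is a nonnegative solution of $\dot p=\mathcal Lp$, $p(0)=\delta_0$, of mass at most one. Such a solution dominates the minimal solution, which is the law of the walk and has mass one. The two therefore coincide, and dominated convergence gives Eq. (2). Here we take $g\tau$ to be one of the $r_j$. If $g\tau$ is itself a zero, the last half crossing changes $p_n$ by $O(\mu_j)+o(1)$, as in step (ii). ∎

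*Absence of diffusion below the threshold—* We now keep all parameters fixed and let time run to infinity. Assume the Diophantine condition

$$
|\omega\cdot k|\ge\gamma|k|^{-\sigma}\qquad(0\ne k\in\mathbb Z^M),
$$

where $|k|$ is the maximum norm. Almost every $\omega$ satisfies it for some $\gamma,\sigma>0$.

**Theorem 2.** *Let $M\ge1$ and let $\omega$ be Diophantine. The following bounds hold for all $\theta$ and all $t\ge0$.*

*(a) For every $W,\hbar>0$ there are $\epsilon_0,c,C>0$ such that, for $0<\epsilon\le\epsilon_0$,*

$$
m_2(t)\le C\,[\log(t+1/\epsilon)]^4\,(t+1/\epsilon)^{\epsilon^c}.
$$

*(b) For every $\epsilon_1<\epsilon_*$ there are $W_0,C$ such that, for $\epsilon\le\epsilon_1$, $W\ge W_0$ and $1/W\le\hbar\le1$,*

$$
m_2(t)\le C\,[\log(t+W)]^2\,(t+W)^{C/\sqrt W}.
$$

Part (b) covers both the value $\hbar=1/8$ of Ref. [3] and the regime of Theorem 1.

The proof uses rare segments that block transport. This mechanism was proposed in Ref. [13] and made rigorous for static spin chains in Ref. [14]. We also use the two-box argument of von Dreifus and Klein [15] and a Diophantine count of resonances as in Ref. [6]. The added step is to reveal the potential to increasing precision, one scale at a time. Polynomially small resonance probabilities then suffice to build arbitrarily long barriers.

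Let

$$
K=-i\hbar\,\omega\cdot\partial_\theta+\Delta+(1+f)V .
$$

For $t=\hbar s$, the solution of Eq. (1) is $(e^{-isK}\delta_{(0,0)})(\theta+\omega t)$. In the Fourier basis $u=(n,k)\in\mathbb Z\times\mathbb Z^M$, $K$ is real symmetric and couples only nearest neighbors. For $\epsilon<\epsilon_*$ its off-diagonal part has norm at most $2+W$. Translation by $k$ adds $\hbar\omega\cdot k$ to $K$.

For an integer $\lambda\ge1$ we use the distance

$$
\max\big(|n-n'|,\ \lceil|k-k'|/\lambda\rceil\big),
$$

with closed balls $\Lambda_r(u)$. A *column* is a set of fixed $n$. Subscripts on $K$ denote restrictions.

Given integers $B$, $p$ and $L_0\ge3$, let $I$ be the union of the columns $|x-n|<L_0$, and put $u=(n,0)$. Call the site $n$ *insulating* if

$$
\big\|1_{\Lambda_{L_0-2}(u)^c}\,e^{-isK_I}\delta_u\big\|\le B^{-3p}\qquad(0\le s\le B^{3p}).
\tag{9}
$$

**Criterion.** *There are $p$ and $C$, depending only on $M$ and $\sigma$, with the following property. Suppose that $\epsilon<\epsilon_*$, that*

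$$
B\ge\max\Big\{C,\ \lambda,\ L_0,\ 2+W,\ \frac1{\hbar\gamma},\ \frac1{W(1-\epsilon/\epsilon_*)}\Big\},
$$

*and that a site fails to be insulating with probability at most $\delta\le1/(64L_0)$. Then, with $T=B+t/\hbar$,*

$$
m_2(t)\le C\,(L_0\log T)^2\;T^{\,CL_0(\delta+1/B)} .
\tag{10}
$$

We first deduce Theorem 2 and then prove the criterion.

**Weak drive.** Take $\lambda=1$ and $B=\lfloor\epsilon^{-1/(7p)}\rfloor$. The Kunz–Souillard bound [2] for the static chain states that

$$
\mathbb E\sup_s\big|\langle\delta_x,e^{-is(\Delta+V)}\delta_n\rangle\big|\le Ce^{-c|x-n|},
$$

uniformly over restrictions to finite intervals centered at $n$. Choose $L_0=\lceil C\log B\rceil$ with $C$ large. By Markov's inequality, the left side of Eq. (9) for the undriven chain is at most $B^{-3p}/2$, except with probability $1/B$.

The drive changes it by at most $B^{3p}W\epsilon\sqrt M$, which is below $B^{-3p}/2$ for small $\epsilon$. Thus $\delta=1/B$, and Eq. (10) gives part (a).

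**Strong disorder.** Take $B=\lambda=\lceil W^3\rceil$, $L_0=20p$ and $G=\sqrt W$. Except with probability $4L_0^2/\sqrt W$, the values $V_x$ on $I$ differ pairwise by at least $G$. We show that $n$ is then insulating.

Let $\mathcal O_r$ be the class of matrix functions of $\theta$ whose $(x,y)$ entry is $O(G^{-\max(r,|x-y|)})$ in every $C^q$ norm, uniformly in $W,V,\hbar$ and $\epsilon\le\epsilon_1$. Then

$$
\mathcal O_r\mathcal O_{r'}\subset\mathcal O_{r+r'},\qquad \mathcal O_r\subset G\,\mathcal O_{r+1}.
$$

For each $r\ge1$, a unitary $\mathcal U\in\mathcal O_0$ brings $K_I$ to the form

$$
-i\hbar\omega\cdot\partial_\theta+(1+f)V+\mathcal D+\mathcal R,
$$

with $\mathcal D\in G\mathcal O_1$ real diagonal and $\mathcal R\in G\mathcal O_r$. For $r=1$ take $\mathcal D=0$ and $\mathcal R=\Delta$. To pass from $r$ to $r+1$, conjugate by $e^X$, where $X_{xx}=0$ and

$$
X_{xy}=-\frac{\mathcal R_{xy}}{(1+f)(V_x-V_y)}\qquad(x\ne y).
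$$

Since $1+f\ge1-\epsilon_1/\epsilon_*>0$, the anti-Hermitian matrix $X$ lies in $\mathcal O_r$. Its commutator with $(1+f)V$ cancels the off-diagonal part of $\mathcal R$, and the diagonal part joins $\mathcal D$. The other commutators lie in $G\mathcal O_{r+1}$. The derivative term lies in $\mathcal O_r\subset G\mathcal O_{r+1}$.

Stop at $r=40p$. Let $\bar{\mathcal E}$ be the $\theta$-average of $\mathcal E=(1+f)V+\mathcal D$. By the Diophantine condition, $\hbar\omega\cdot\partial_\theta\chi=\mathcal E-\bar{\mathcal E}$ has a real diagonal solution that is $O(W/\hbar)=O(W^2)$ in every $C^q$ norm. With $\mathcal Z=\mathcal Ue^{-i\chi}$,

$$
e^{-isK_I}\delta_u=\mathcal Z(\theta)\,e^{-is\bar{\mathcal E}}\,\mathcal Z(\theta-\hbar\omega s)^*\delta_n+O(sG^{1-40p})
$$

in $L^2$. The main term is $O(G^{1-L_0})$ on the two end columns. Its $q$-th derivatives are $O(W^{2q})$, so its part with $|k|>\lambda$ has norm $O(W^{-q})$.

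With $q=10p$, all three contributions are $o(W^{-9p})$ for $s\le B^{3p}$. Hence Eq. (9) holds for large $W$, and Eq. (10) gives part (b).

*Construction of insulating barriers—* It remains to prove the criterion. Put $d=2M+2$ and $A=d+7$, and define

$$
N_j=B^{A^j},\quad R_j=N_j^{2A},\quad \eta_j=N_j^{-p},\quad h_j=WN_j^{-2p}\qquad(j\ge0),
$$

with $L_j=N_j$ for $j\ge1$. We choose $p$ large, then a constant $C_1$ in step (iii), and finally the lower bound on $B$. A ball of radius at most $N$, where $N\ge B$, has at most $N^d$ points.

Let $\Sigma_j(u)$ be the set of eigenvalues of all $K_{\Lambda_r(u)}$ with $0\le r<L_j$. It has at most $N_j^{d+1}$ elements. Two sites with $2L_j\le|n-n'|\le2R_j$ are *$j$-linked* if

$$
\mathrm{dist}\big(\Sigma_j(n,0),\Sigma_j(n',k)\big)<2\eta_j\quad\text{for some }|k|\le2\lambda R_j .
$$

Divide $[-W/2,W/2]$ into intervals of length $h_j$. These partitions are nested, and products of their intervals are called *$j$-cells*.

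For $L\ge L_0$, the window $[a-7L,a+7L]$ is a *barrier* if both of the following hold:

- For each site of the window, the $0$-cell of $V$ contains a potential for which that site is insulating.
- For each $j$ with $L_j\le L$ and each pair in the window, the $j$-cell of $V$ contains no potential for which that pair is $j$-linked.

This event depends only on the $V_x$ with $|x-a|<8L$.

**(i) Probability of a barrier.** We use Wegner's monotonicity argument [16]. Raising all $V_x$ by $y$ raises each ordered eigenvalue of a box by at least $(1-\epsilon/\epsilon_*)y$. Suppose the box has at most $2L_j$ columns and $V$ is uniform in a cube of side $h$. The cube is swept by diagonal lines starting from its lower faces. So a given eigenvalue lies within $\eta$ of a given number with probability at most

$$
\frac{4L_j\eta}{(1-\epsilon/\epsilon_*)h}.
$$

Condition on the $(j-1)$-cell of $V$, with no conditioning and $h_{-1}=W$ when $j=0$. The $V_x$ remain independent and uniform, on intervals of length $h_{j-1}\ge WN_j^{-p/2}$.

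Eigenvalues vary by at most $2h_j\le\eta_j/2$ within a $j$-cell. A failure of the pair condition therefore forces the two spectra of $V$ itself to come within $3\eta_j$. These spectra depend on disjoint sets of variables. Summing over $k$ and over pairs of eigenvalues bounds the conditional probability of failure by

$$
12\,(2R_j)^d\,N_j^{2d+4-p/2}\le R_j^{-3}
$$

for large $p$.

We now apply the Lovász local lemma [17] in the following form. Let finitely many events be determined by independent variables. Suppose that, for each event, the probabilities of all events sharing a variable with it, itself included, sum to at most $1/4$. Then none occurs with probability at least $\prod(1-2\Pr)\ge\exp(-4\sum\Pr)$.

A pair event at stage $j$ involves at most $4L_j$ variables, and each variable enters at most $8L_jR_j$ pair events. The pair events thus contribute at most $32L_j^2R_j^{-2}\le1/8$ to the sum. At stage $0$ the site events add at most $8L_0\delta\le1/8$.

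The conditions of earlier stages are determined by the $(j-1)$-cell. We may therefore multiply the conditional bounds, which gives

$$
\Pr(\text{barrier})\ge\exp\big[-60L(\delta+1/B)\big].
\tag{11}
$$

**(ii) Decay inside a barrier.** Fix $z$ with $\mathrm{Im}\,z\ge0$. In this step all points and balls lie over the window. A point $u$ is *$j$-resonant* if $\mathrm{dist}(z,\Sigma_j(u))<\eta_j$.

Consider the $j$-resonant points within distance $R_j$ of a given point. Since no pair is linked, their columns differ by less than $2L_j$. Within one column, each element of $\Sigma_j(n,0)$ can resonate for only one $k$, because $\hbar\gamma(2\lambda R_j)^{-\sigma}\ge2\eta_j$. Their number is therefore at most

$$
J=N_j^{d+3}.
\tag{12}
$$

Call $u$ *$(\ell,\kappa)$-regular* if every $\varphi$ with $(K-z)\varphi=0$ on $\Lambda_{\ell-1}(u)$ satisfies

$$
|\varphi(u)|\le e^{-\kappa\ell}\max_{\Lambda_\ell(u)}|\varphi| .
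$$

We prove by induction, for $L_j\le L$, that every point which is not $j$-resonant is $(L_j,\kappa_j)$-regular, with $\kappa_j\ge1/(2L_0)$.

For $j=0$, let $K'$ correspond to an insulating potential in the same cell. By translation in $k$, Eq. (9) holds at every point $u$ of the column. Put

$$
\xi=(K'_I-z-iB^{-2p})^{-1}\delta_u .
$$

Writing the resolvent as a time integral and using Eq. (9), we find that $\xi$ has norm at most $2B^{-p}$ outside $\Lambda_{L_0-2}(u)$.

Let $\xi'$ be its restriction to $\Lambda_{L_0-1}(u)$. Then $(K-z)\xi'=\delta_u+\varrho$, where $\varrho$ is supported in $\Lambda_{L_0}(u)$ and

$$
\|\varrho\|\le4B^{1-p}+3B^{1-2p}\|\xi'\| .
$$

The first term comes from the boundary, and the second from the changes of potential and energy. Nonresonance gives $\|\xi'\|\le B^p(1+\|\varrho\|)$, so $\|\varrho\|\le10B^{1-p}$.

Pairing with $\varphi$ and using the symmetry of $K$ gives $\varphi(u)=-\sum_w\varrho(w)\varphi(w)$. Since $10B^{1-p+d/2}\le e^{-1}$, we may take $\kappa_0=1/L_0$.

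Assume the claim at scale $j$. Iterating it gives

$$
\begin{gathered}
\text{if $\ell$ is a multiple of $L_j$ and no $j$-resonant point is closer than $\ell$ to $w$,}\\
\text{then $w$ is $(\ell,\kappa_j)$-regular.}
\end{gathered}
\tag{13}
$$

Let $u$ be nonresonant at scale $j+1$, and let $\varphi$ solve the equation on $\Lambda_{L_{j+1}-1}(u)$. Put $\hat\varphi(r)=\max_{\Lambda_r(u)}|\varphi|$. For $r\le L_{j+1}$, inverting $K_{\Lambda_{r-1}(u)}-z$ shows that $\hat\varphi(r)$ is at most $Q=N_j^{A(p+d+1)}$ times the maximum of $|\varphi|$ at distance exactly $r$.

Take $\ell=N_jL_j$. By Eq. (12), statement (13) applies to the entire sphere of radius $r\le L_{j+1}-\ell$, except for at most $2\ell J$ values of $r$. When it applies,

$$
\hat\varphi(r)\le Qe^{-\kappa_j\ell}\,\hat\varphi(r+\ell).
$$

Otherwise we use $\hat\varphi(r)\le\hat\varphi(r+1)$. Starting from $r=0$, the long steps cover a length of at least $L_{j+1}-\ell-2\ell J\ge(1-1/N_j)L_{j+1}$. We may thus take

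$$
\kappa_{j+1}=\Big(1-\frac1{N_j}\Big)\Big(\kappa_j-\frac{\log Q}{N_jL_j}\Big).
$$

For large $B$ the losses sum to less than $1/(2L_0)$. This closes the induction.

**(iii) Blocking of the wave packet.** Given $T$, put $L_*=\lceil C_1L_0\log T\rceil$ and choose $j$ with $L_j\le L_*<L_{j+1}$. Let $L$ be the largest multiple of $L_j$ not exceeding $L_*$. Then $e^{-\kappa_jL}\le T^{-C_1/4}$, and $N_j\le T^2$ for large $B$.

Suppose there is a barrier centered at $a\ge16L$. For real $E$ put $z=E+i/T$, $u=(a,0)$ and $\varphi=(K-z)^{-1}\delta_u$.

Consider the $j$-resonant points of $\Lambda_{R_j}(u)$ over the window. Their columns differ by less than $2L$. Hence at most one of the four columns $a\pm2L$, $a\pm6L$ is closer than $L$ to one of them. Each such point is also closer than $L$ to the surface $|k|=\lambda r'$ for at most $2L$ integers $r'$, and $R_j-2L>2LJ$. We can therefore choose

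$$
\Omega=[a-r,a+r]\times\{|k|\le\lambda r'\},\qquad r\in\{2L,6L\},\quad L\le r'\le R_j-L,
$$

so that statement (13), with $\ell=L$, applies to every point of the inner boundary of $\Omega$.

These points are at distance at least $L$ from $u$, and $\|\varphi\|\le T$. So $|\varphi|\le T^{1-C_1/4}$ on that boundary. Inverting $K_{\Omega^c}-z$ gives

$$
\|\pi_0\varphi\|\le\|1_{\Omega^c}\varphi\|\le TB\,|\Omega|^{1/2}\,T^{1-C_1/4}\le T^{-C_2},
$$

where $C_2=C_1/4-3-2Ad$ and $\pi_0$ projects on column $0$. This holds for every $E$. The resolvent identity also gives $\|\pi_0\varphi\|\le BT/|E|$. Plancherel's theorem now yields

$$
\int_0^T\|\pi_0e^{-isK}\delta_u\|^2ds\le\frac{e^2}{2\pi}\int\|\pi_0\varphi\|^2dE\le5T^{2-C_2}.
$$

By the symmetry of $K$ and translation in $k$, the integrand on the left equals the $\theta$-average of $|\Psi_a(\hbar s)|^2$.

Let $\mathcal N(\theta)=\|1_{n>a}\Psi(t)\|$. The continuity equation gives $\mathcal N\le\int_0^T|\Psi_a(\hbar s)|\,ds$, so the $\theta$-average of $\mathcal N^2$ is at most $5T^{3-C_2}$. By Duhamel's formula, $\mathcal N$ is Lipschitz in $\theta$ with constant at most $T^2$. Consequently

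$$
\sup_\theta\mathcal N^{M+2}\le20\,(2\pi T^2)^M\,T^{3-C_2}.
$$

For large $C_1$ this gives $\mathcal N\le T^{-2}$ at every $\theta$.

The Dyson series in $\Delta$ gives the ballistic bound $\|n^2\Psi(t)\|\le CT^2$. By the Cauchy–Schwarz inequality, the sites beyond $a$ contribute at most a constant to $\sum_n n^2|\Psi_n|^2$. The same argument applies on the left.

Let $a_+$ and $a_-$ be the nearest barrier centers in $16L\mathbb Z\setminus\{0\}$ on the two sides of the origin. Then $m_2(t)\le\mathbb E(a_+^2+a_-^2)+C$. The barrier events at these centers are independent, so Eq. (11) gives

$$
\mathbb E\,a_\pm^2\le2(16L)^2\,e^{120L(\delta+1/B)} .
$$

This proves Eq. (10), and with it Theorem 2. ∎

*Dependence on the number of modes—* For Diophantine frequencies and fixed $\hbar\le1$, Theorem 2 gives

$$
\epsilon_c(M,W)>0\quad\text{for all }M,W,\qquad \liminf_{W\to\infty}\epsilon_c(M,W)\ge M^{-1/2}.
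\tag{14}
$$

A law $\epsilon_c\propto1/(M-1)$ independent of $W$ is incompatible with Eq. (14) for large $M$. For $M=7$, the lower bound at large $W$ is $0.378$, whereas Ref. [3] measured $0.045$ at $W=2$. We do not dispute that measurement, but the value cannot persist at strong disorder. The power $-1/2$ agrees with the fit in Ref. [4]. The critical subdiffusion laws $t^{2/(M+1)}$ and $t^{2/M}$ of Refs. [3,4] are also excluded below $\epsilon_*$ once $W$ is large.

Above $\epsilon_*$, Fourier inversion turns Eq. (3) into

$$
D=\frac{12}{\hbar W}\int_0^\infty\cos y\;J_0\!\Big(\frac{\epsilon y}{\sqrt M}\Big)^{M}dy\qquad(M\ge3).
$$

This decreases as $1/\epsilon$ at large $\epsilon$, in qualitative agreement with the maximum seen in Ref. [3]. Expanding $f$ about its minimum gives, for $M\ge2$ and $\epsilon\downarrow\epsilon_*$,

$$
D\simeq\frac{12\pi}{\hbar W}\,\frac{(M/2\pi)^{M/2}}{\Gamma(M/2)}\Big(\frac{\epsilon}{\epsilon_*}-1\Big)^{M/2-1}.
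$$

The onset is continuous precisely for $M\ge3$. At $M=2$, $D$ jumps to $12/(\hbar W)$. At $M=1$ the phase increments repeat every period, and the dephasing argument does not apply.

*Summary and discussion—* We have proved that the model of Ref. [3] has a nondiffusive phase for any number of Diophantine frequencies and any disorder. At strong disorder this phase extends to $M^{-1/2}$. In the limit of Theorem 1, normal diffusion begins at exactly that value. Table I collects the results.

Two questions remain open. First, Theorem 2 gives an arbitrarily small growth exponent, but not a bounded $m_2$. Boundedness may fail for large $M$, since rare driven regions with continuous spectrum could act as baths, as argued for interacting chains in Ref. [18].

Second, Theorem 1 takes the strong-disorder limit before the long-time limit. It does not prove diffusion at fixed parameters, and it does not exclude eventual localization at $M=2$ on a length that diverges in this limit. A heuristic count suggests why $M=2$ is marginal. About $(W/\hbar)^{M-1}$ drive harmonics are available per unit frequency, and the hopping rate is of order $1/(\hbar W)$. Their product $W^{M-2}/\hbar^M$ diverges in our limit for $M\ge2$, but at fixed $\hbar$ only for $M\ge3$.

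**Table I.** Results proved here. "No Diff" means an all-time bound on $m_2$ with an exponent that vanishes as $\epsilon\to0$ or $W\to\infty$.

| Regime | $M=1$ | $M=2$ | $M\ge3$ |
|---|---|---|---|
| Any $W$, small $\epsilon$ | No Diff | No Diff | No Diff |
| $\epsilon<M^{-1/2}$, large $W$ | No Diff | No Diff | No Diff |
| $\epsilon>M^{-1/2}$, limit (2) | not treated | Diff, $D$ jumps | Diff, onset exponent $M/2-1$ |
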